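\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Lateral Casimir force and torque on corrugated surfaces\\ to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain every order of the expansion in the corrugation amplitude of the lateral Casimir force between parallel plates, and of the torque between concentric cylinders, for a scalar field and $\delta$-function potentials of any strength. We prove that the energy is holomorphic in an explicit ellipse in the complex amplitude plane, with bounds uniform in the couplings. For plates, the series converges to the exact force if the amplitudes add up to less than the mean separation and the slopes are less than one. An explicit re-expansion of the same coefficients removes the condition on the slopes. The condition on the amplitudes is optimal. Similar statements hold for cylinders. As applications we give the next-to-leading-order torque at arbitrary coupling, and the first term of the third harmonic for Dirichlet surfaces.
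\end{abstract}

\section{Interaction energy and statement of the result}

Let a massless scalar field be coupled to the two potentials
\begin{equation}
V_i=\lambda_i\,\delta\big(r-r_i(t)\big),\qquad
r_1(t)=a_1+\eps h_1(t+t_0),\qquad r_2(t)=a_2+\eps h_2(t),
\end{equation}
with $a=a_2-a_1>0$ and $0<\lambda_i\le\infty$. The value $\lambda_i=\infty$ is the Dirichlet condition. We treat two geometries together. For cylinders, $(r,t)=(r,\theta)$ are polar coordinates and we set $J(r)=r$. For plates, $(r,t)=(z,y)$ are Cartesian coordinates and $J=1$. The profiles $h_i(t)$ are real trigonometric polynomials with a common period $d$, equal to $2\pi$ for cylinders. We write $h_i=\max_t|h_i(t)|>0$ for their amplitudes and $\nu_{\max}$ for the largest wavenumber they contain. The parameter $\eps$ counts orders, and its physical value is $1$.

Let $G_\kappa(\mathbf x,\mathbf x')=K_0(\kappa|\mathbf x-\mathbf x'|)/2\pi$ be the free Green's function in the $(r,t)$ plane. For plates it is replaced by its Bloch sum with quasimomentum $q$. If $\mathbf x_i(t)$ is the point $(r_i(t),t)$, let $G_{ij}$ be the operator on functions of $t$ with kernel
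$J(r_i(t))^{1/2}\,G_\kappa(\mathbf x_i(t),\mathbf x_j(t'))\,J(r_j(t'))^{1/2}$.
Our starting point is the multiple scattering expression \cite{KK,MW} for the interaction energy,
\begin{equation}\label{energy}
\E(\eps)=\frac1{4\pi}\int_0^\infty\kappa\,d\kappa\,\ln\det(1-K),\qquad
K=T_1G_{12}T_2G_{21},\qquad T_i=(\lambda_i^{-1}+G_{ii})^{-1}.
\end{equation}
For cylinders this is the energy per unit length. For plates, every $\kappa$ integral below includes $\int_0^{2\pi/d}dq/2\pi$, and $\E$ is the energy per unit area. The torque, or the lateral force, is $\T=-\partial\E/\partial t_0$. We denote the coefficients of $\eps^n$ by $\E^{(n)}$ and $\T^{(n)}$.

Cavero-Pel\'aez, Milton, Parashar and Shajesh \cite{source,gearsI,gearsII} found $\T^{(2)}$ for cylinders, and $\T^{(4)}$ for plates with explicit results in the Dirichlet and weak coupling limits.\footnote{For the electromagnetic field at second order see Refs.~\cite{EHGK,RMLR}. Fourth order for one deformed plate facing a flat one is in Ref.~\cite{FLM}. Finite amplitudes have been treated numerically for plates \cite{BE,Chiu,WZ,Graham} and for cylinders \cite{LMVV}.} They could assess the truncation error only for weakly coupled plates, where the force reduces to a single integral. We know of no earlier determination of a range of amplitudes in which the series converges at finite or infinite coupling.

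Theorem~\ref{thm2} below gives all the coefficients, and Theorem~\ref{thm1} says where they represent the force. Define
\begin{equation}\label{ABS}
\begin{gathered}
\Lambda=\max_{i,t}\frac{|h_i'(t)|}{J(a_i)},\qquad
B=\begin{cases}\max_i h_i/a_i&\text{for cylinders},\\ 0&\text{for plates},\end{cases}\\
A=\max\Big\{\frac{h_1+h_2}{a},\,3B\Big\},\qquad
S=\max\Big\{A,\ \frac{\Lambda}{(1-B/A)^2}\Big\},
\end{gathered}
\end{equation}
and let $\Omega_\rho=\{\eps\in\mathbb C:\ A^2(\Re\eps)^2+S^2(\Im\eps)^2<\rho^2\}$.

\begin{theorem}\label{thm1}
The following hold for all couplings $0<\lambda_i\le\infty$ and all shifts $t_0$.
\begin{enumerate}
\item[(a)] $\E$ extends holomorphically from the interval $(-1/A,1/A)$ to the ellipse $\Omega_1$, and $|\E|\le C$ on $\Omega_\rho$ for each $\rho<1$.
\item[(b)] If $S<\rho<1$, the exact torque or force at $\eps=1$ satisfies
\begin{equation}\label{rem}
\Big|\T-\sum_{n\le N}\T^{(n)}\Big|\le C\nu_{\max}\sum_{n>N}n\,(S/\rho)^n .
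\end{equation}
\item[(c)] Suppose only that $A<1$. Put $\delta=(4/\pi)\arctan(A/S)$,
\begin{equation}\label{map}
\eps(w)=A^{-1}\tanh(\delta\artanh w),\qquad w_*=\tanh(\delta^{-1}\artanh A)<1,
\end{equation}
and let $\widetilde\T^{(n)}$ be the coefficient of $w^n$ in $\sum_{j\le n}\T^{(j)}\eps(w)^j$. Then, for $w_*<\rho<1$,
\begin{equation}\label{rem2}
\Big|\T-\sum_{n\le N}\widetilde\T^{(n)}w_*^n\Big|\le C\nu_{\max}\sum_{n>N}n\,(w_*/\rho)^n .
\end{equation}
\item[(d)] Let the profiles be sinusoidal, let $A=(h_1+h_2)/a$, and let $t_0$ put a maximum of $r_1$ opposite a minimum of $r_2$. Then $\E\to-\infty$ as $\eps\uparrow1/A$. Hence the real semiaxis of $\Omega_1$ cannot be enlarged. If also $S=A$, the series for $\E$ has radius of convergence exactly $a/(h_1+h_2)$.
\end{enumerate}
The constants $C$ depend only on $\rho$, $S/A$, $a_1$ and $a_2$. For plates they have the form $C(\rho,S/A)/a^3$.
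\end{theorem}

For sinusoidal plates of wavenumber $k_0$, part (b) requires $h_1+h_2<a$ and $k_0h_i<1$. Part (c) requires only $h_1+h_2<a$, which is the condition that the plates can slide past each other. For cylinders, part (c) requires in addition that $h_i<a_i/3$.

\section{Complex amplitudes. Bounds on the determinant}\label{sec2}

Here we prove parts (a) and (d).\footnote{Analyticity of the field diffracted by a grating in its height, and conformal re-expansion of the resulting series, are due to Bruno and Reitich \cite{BR}. Nicholls and Reitich \cite{NR} proved analyticity by flattening the boundary. Flattening to an elliptic form with complex coefficients is also familiar from the theory of the Cauchy integral \cite{KM}. For the Casimir energy we need in addition an explicit domain common to all frequencies and couplings, an integrable trace-norm bound, and the absence of zeros of the determinant.} We use the Schatten norms $\|\cdot\|_p$, their H\"older inequality, and $|\det(1-K)|\le e^{\|K\|_1}$ \cite{Simon}. Let $\Gamma_i$ be the uncorrugated curve $r=a_i$, and put $\beta_0=B/A\le1/3$.

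\paragraph{Flattening the surfaces.}
Give the plane the metric $A^2dr^2+(1-\beta_0)^2S^2J^2dt^2$. The function $h$ equal to $h_1(t+t_0)$ on $\Gamma_1$ and to $h_2(t)$ on $\Gamma_2$ is $1$-Lipschitz in this metric. Indeed, a path from $\Gamma_1$ to $\Gamma_2$ has length at least $Aa\ge h_1+h_2$. For cylinders, a path from $\Gamma_i$ to itself that reaches $r=(1-\beta_0)a_i$ has length at least $2Ba_i\ge2h_i$. Any other path from $\Gamma_i$ to itself, in either geometry, has length at least $(1-\beta_0)^2SJ(a_i)|\Delta t|\ge\Lambda J(a_i)|\Delta t|\ge|\Delta h|$.

McShane's formula \cite{McShane}
\[
H(\mathbf x)=\inf_{\mathbf x'\in\Gamma_1\cup\Gamma_2}\big[h(\mathbf x')+\operatorname{dist}(\mathbf x,\mathbf x')\big]
\]
gives a periodic $1$-Lipschitz extension of $h$. For cylinders we replace it by $\max\{-Br,\min\{Br,H\}\}$, which is again such an extension. Set
\[
\zeta=A\eps=\xi+i\eta,\qquad \alpha=\frac{\partial_rH}{A},\qquad p=\frac{\partial_tH}{AJ},\qquad
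\beta=\frac{H}{Ar}\quad(\beta=0\text{ for plates}).
\]
Then almost everywhere, and for $\eps\in\Omega_\rho$,
\begin{equation}\label{ranges}
|\alpha|\le1,\quad|\beta|\le\beta_0,\quad |p|\le(1-\beta_0)\frac SA\sqrt{1-\alpha^2},\quad
\xi^2+\frac{S^2}{A^2}\eta^2<\rho^2 .
\end{equation}

For real $\eps\in\Omega_1$ the map $r\mapsto r+\eps H$ is bi-Lipschitz and carries $\Gamma_i$ onto the $i$th corrugated curve. It pulls the quadratic form of $-\nabla^2+\kappa^2$ back to
\begin{equation}\label{form}
Q_\eps(\Phi,\Phi')=\int\Big[\frac{f_t}{f_r}\,\partial_r\Phi\,\partial_r\overline{\Phi'}
+\frac{f_r}{f_t}\,(D\Phi)(D\overline{\Phi'})+\kappa^2f_rf_t\,\Phi\overline{\Phi'}\Big]J\,dr\,dt ,
\end{equation}
where $f_r=1+\zeta\alpha$, $f_t=1+\zeta\beta$ and $D=J^{-1}\partial_t-(\zeta p/f_r)\partial_r$. We use Eq.~\eqref{form} to define $Q_\eps$ for complex $\eps$. It acts on the Sobolev space $\HH=H^1$, with the Bloch condition for plates, normed by $\|\Phi\|^2=Q_0(\Phi,\Phi)$.

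\begin{lemma}\label{coercive}
For $\rho<1$ there are $m_0,M_0>0$, depending only on $\rho$ and $S/A$, such that on $\Omega_\rho$
\[
\Re Q_\eps(\Phi,\Phi)\ge m_0\|\Phi\|^2,\qquad |Q_\eps(\Phi,\Phi')|\le M_0\|\Phi\|\,\|\Phi'\| .
\]
The corresponding inequalities hold pointwise for the integrands.
\end{lemma}

\begin{proof}
The upper bound follows from $|\zeta|<\rho$, $|f_r|\ge1-\rho$, $|f_t|\ge2/3$ and $|p|\le S/A$. The gradient terms have the complex symmetric matrix
\[
\begin{pmatrix}j&-\varpi\\-\varpi&(1+\varpi^2)/j\end{pmatrix},\qquad j=\frac{f_r}{f_t},\quad \varpi=\frac{\zeta p}{f_t}.
\]
Its real part has first entry $\Re(f_r\bar f_t)/|f_t|^2$ and determinant
\[
\frac{(\Re j)^2-(\Im \varpi\bar j)^2}{|j|^2}=\frac{[\Re(f_r\bar f_t)]^2-p^2\eta^2}{|f_rf_t|^2}.
\]
Now $\Re(f_r\bar f_t)=1+\xi\alpha+\beta(\xi+\alpha|\zeta|^2)$. The two quantities $1+\xi\alpha\pm(\xi+\alpha|\zeta|^2)$ are affine in $\alpha$, and at the endpoints of $[-1,1]$ they equal $|1\pm\zeta|^2$ or $1-|\zeta|^2$. They are therefore nonnegative, so that $\Re(f_r\bar f_t)\ge(1-\beta_0)(1+\xi\alpha)$. By Eq.~\eqref{ranges} and the Cauchy--Schwarz inequality,
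\[
\Re(f_r\bar f_t)-|p\eta|\ge(1-\beta_0)\Big[1+\xi\alpha-\frac SA|\eta|\sqrt{1-\alpha^2}\Big]\ge\frac23(1-\rho).
\]
Thus the real part of the matrix is uniformly positive definite.

For the last term of Eq.~\eqref{form}, note that $\Re(f_rf_t)$ is harmonic in $\zeta$ and equals $1$ at $\zeta=0$. It is nonnegative on the unit circle. By linearity in $\alpha$ and the symmetry $(\zeta,\alpha,\beta)\to-(\zeta,\alpha,\beta)$, it suffices to check this for $\alpha=-1$. There its value at $\zeta=e^{i\vartheta}$ is $(1-\cos\vartheta)(1+\beta+2\beta\cos\vartheta)$, and $|\beta|\le1/3$. Harnack's inequality gives $\Re(f_rf_t)\ge(1-\rho)/(1+\rho)$.
\end{proof}

\paragraph{The scattering operators.}
Let $\gamma_i$ be restriction to $\Gamma_i$. Give $\HH_i=\gamma_i\HH=H^{1/2}(\Gamma_i)$ the quotient norm, and pair it with its dual $\HH_i^*$ by integration in $t$. Then $\gamma_i^*$ is an isometry. By the Lax--Milgram lemma,
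\[
g_{ij}=\gamma_iQ_\eps^{-1}\gamma_j^*:\ \HH_j^*\to\HH_i
\]
is holomorphic on $\Omega_1$. For real $\eps$ it is $G_{ij}$ without the factors $J^{1/2}$. We absorb these factors in the couplings $\mu_i=\lambda_iJ(r_i(t))$, which have positive real part on $\Omega_1$. Then $K$ is similar to $\hat T_1g_{12}\hat T_2g_{21}$, with $\hat T_i=(\mu_i^{-1}+g_{ii})^{-1}$, and we identify the two operators.

For $\Phi=Q_\eps^{-1}\gamma_i^*\sigma$ we have $\Re\langle\sigma,g_{ii}\sigma\rangle\ge m_0\|\Phi\|^2$. Also $\|\Phi\|\ge\|\sigma\|/M_0$ and $\|\Phi\|\ge\|g_{ii}\sigma\|$. Hence $N_i=g_{ii}^{-1}$ exists, with $\|N_i\|\le M_0^2/m_0$ and $\Re N_i\ge m_0$. Since $\Re\mu_i>0$, it follows that
\begin{equation}\label{Tbound}
\hat T_i=N_i-N_i(N_i+\mu_i)^{-1}N_i,\qquad \|\hat T_i\|\le\frac{M_0^2}{m_0}+\frac{M_0^4}{m_0^3}.
\end{equation}
For $\lambda_i=\infty$ we have simply $\hat T_i=N_i$. The bound is independent of $\kappa$, $q$ and $\lambda_i$.

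\paragraph{The trace norm.}
Let $\mathcal D$ be one period of the gap $a_1<r<a_2$, and let $\iota:\HH\to L^2(\mathcal D)$ be restriction. Clearly $\|\iota\|\le1/\kappa$. The operator $\iota\iota^*$ has kernel $G_\kappa$, so $\|\iota\|_4^4=\int_{\mathcal D}\int_{\mathcal D}|G_\kappa|^2$. Since $K_0$ is decreasing and $\int_0^\infty K_0^2=\pi^2/4$, the integral of $(K_0/2\pi)^2$ over a strip of width $L$ is at most $L/8\kappa$. Using Parseval's identity in $q$ for plates, we obtain
\begin{equation}\label{iota}
\|\iota\|_4^4\le\frac{a_2|\mathcal D|}{4\kappa}\quad\text{(cylinders)},\qquad
\int\frac{dq}{2\pi}\|\iota\|_4^4\le\frac{a^2}{8\kappa}\quad\text{(plates)}.
\end{equation}

Divide $\mathcal D$ into three layers $\mathcal D_1,\mathcal D_2,\mathcal D_3$ of thickness $a/3$, starting at $\Gamma_1$. Let $\chi_k(r)$ be $1$ below $\mathcal D_k$, $0$ above it, and linear inside it. Put $Z=Q_\eps^{-1}\gamma_2^*$ and $\Phi=Z\sigma$. Since $\chi_k$ vanishes on $\Gamma_2$, we have $Q_\eps(\Phi,\chi_k^2\Phi)=0$. The pointwise form of Lemma~\ref{coercive} then gives
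\[
m_0\int\chi_k^2\big(|\nabla\Phi|^2+\kappa^2|\Phi|^2\big)\le2M_0\|\chi_k\nabla\Phi\|_{L^2}\|\Phi\nabla\chi_k\|_{L^2},
\]
and therefore
\[
\|\chi_k\Phi\|\le\frac{C_1}{a}\|\Phi\|_{L^2(\mathcal D_k)},\qquad C_1=3+6M_0/m_0 .
\]
Because $\chi_{k+1}=1$ on $\mathcal D_k$, these inequalities yield factorizations
\[
\chi_1Z=L_1\iota\chi_2Z,\qquad \chi_2Z=L_2'\iota Z=L_2\iota\chi_3Z,\qquad \chi_3Z=L_3\iota Z,
\]
in which each $L$ is an operator $L^2(\mathcal D)\to\HH$ of norm at most $C_1/a$. Consequently
\[
g_{12}=\gamma_1\chi_1Z=\gamma_1L_1\iota L_2'\iota Z=\gamma_1L_1\iota L_2\iota L_3\iota Z .
\]
The same argument applies to $g_{21}$. In each product we estimate two factors $\iota$ by $\|\iota\|_4$, and the third, if present, by $1/\kappa$. With Eq.~\eqref{Tbound} this gives
\begin{equation}\label{Kbound}
\sup_{\Omega_\rho}\|K\|_1\le C(\rho,S/A)\,a^{-4}\,\|\iota\|_4^4\,\min\{1,(\kappa a)^{-2}\}.
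\end{equation}
By Eq.~\eqref{iota}, the right side is integrable against $\kappa\,d\kappa$. For plates the integral is at most $C(\rho,S/A)/4a^3$. Being holomorphic in operator norm and locally bounded in trace norm, $K$ is holomorphic in trace norm. Hence $\det(1-K)$ is holomorphic on $\Omega_1$.

\paragraph{The logarithm.}
Suppose that $K\sigma_1=\sigma_1$. Put $\sigma_2=-\hat T_2g_{21}\sigma_1$ and $\Phi=Q_\eps^{-1}(\gamma_1^*\sigma_1+\gamma_2^*\sigma_2)$. Then $\gamma_i\Phi=-\mu_i^{-1}\sigma_i$ for both $i$, so
\[
Q_\eps(\Phi,\Phi)=-\sum_{i:\,\lambda_i<\infty}\int\mu_i|\gamma_i\Phi|^2\,dt .
\]
The real part of the right side is not positive. Lemma~\ref{coercive} forces $\Phi=0$, and then $\sigma_1=0$ because $\Gamma_1$ and $\Gamma_2$ are disjoint. So the determinant has no zeros in $\Omega_1$, and $\Xi=\ln\det(1-K)$ has a holomorphic branch there which is real on the real axis.

We have $\Re\Xi\le\|K\|_1$. Take $\rho'=(1+\rho)/2$, map $\Omega_{\rho'}$ conformally onto a disc, and apply the Borel--Carath\'eodory inequality. The result is
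\begin{equation}\label{BC}
\sup_{\Omega_\rho}|\Xi|\le C(\rho,S/A)\Big(\sup_{\Omega_{\rho'}}\|K\|_1+|\Xi(0)|\Big).
\end{equation}
Here $\Xi(0)=\sum_m\ln(1-R^0_{1,m}R^0_{2,m})$, with the reflection coefficients of Eq.~\eqref{R0} below. They increase with $\lambda_i$, so $|\Xi(0)|$ is at most its Dirichlet value. That value integrates to the magnitude of the usual, finite, energy of smooth Dirichlet surfaces, which is $\pi^2/1440a^3$ for plates. Thus Eq.~\eqref{BC} provides an integrable majorant in Eq.~\eqref{energy}, and part (a) follows.

\paragraph{Contact.}
Assume the hypotheses of (d), and let $0\le\eps<1/A$. Then $K$ is a product of the positive operators $T_1$ and $G_{12}T_2G_{21}$, so its eigenvalues are nonnegative. They are less than $1$ at $\eps=0$ and never equal $1$, so they stay below $1$. Hence $\Xi\le-\Tr K\le0$.

For $\kappa\ge1/a$, the Schur test bounds $G_{ii}$ on $L^2(dt)$ uniformly in $\eps$, $\kappa$ and $q$; for cylinders we use $r_i\ge2a_i/3$. Therefore $T_i\ge c>0$, and $\Tr K\ge c^2\iint|G_{12}(t,t')|^2dt\,dt'$. For $x\le a$ we have $\int_{1/a}^\infty\kappa K_0(\kappa x)^2d\kappa\ge c'/x^2$. It follows that
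\[
-\E\ge c''\iint_{|\mathbf x_1(t)-\mathbf x_2(t')|<a}\frac{dt\,dt'}{|\mathbf x_1(t)-\mathbf x_2(t')|^2}.
\]
At $\eps=1/A$ the curves touch at some $t_c$, and the denominator is $O\big((t-t_c)^2+(t'-t_c)^2\big)$. The integral then diverges, and Fatou's lemma gives $\E\to-\infty$. If $S=A$, the ellipse is the disc of radius $1/A$. This proves (d).

\section{Contribution of arbitrary order. Convergence of the series}\label{sec3}

Let $e_m=d^{-1/2}e^{imt}$, with $m\in\mathbb Z$ for cylinders and $m\in q+(2\pi/d)\mathbb Z$ for plates. For plates, a sum over $m$ combines with the $q$ integral into $\int_{-\infty}^\infty dm/2\pi$. Define
\begin{equation}
(u_m,v_m)=\begin{cases}\big(\sqrt r\,I_m(\kappa r),\ \sqrt r\,K_m(\kappa r)\big)&\text{for cylinders},\\[2pt]
\big(e^{\kappa_mr},\ e^{-\kappa_mr}\big)/\sqrt{2\kappa_m},\quad\kappa_m^2=\kappa^2+m^2,&\text{for plates}.\end{cases}
\end{equation}
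These solve $u''=P_mu$, with $P_m=\kappa^2+(m^2-\frac14)/r^2$ or $P_m=\kappa_m^2$ respectively, and $v_mu_m'-v_m'u_m=1$. The Green's function, including the factors $J^{1/2}$, is $\sum_mu_m(r_<)v_m(r_>)e_m(t)\bar e_m(t')$.

Write $\bar\imath=3-i$ for the other surface, and put $\varphi_1=u$, $\varphi_2=v$. The reflection coefficient of smooth surface $i$, and the solution in the gap that obeys its boundary condition, are
\begin{equation}\label{R0}
R^0_{i,m}=\frac{\varphi_{i,m}^2}{\lambda_i^{-1}+u_mv_m}\bigg|_{r=a_i},\qquad
\psi_{i,m}(r)=\varphi_{i,m}(r)-R^0_{i,m}\,\varphi_{\bar\imath,m}(r).
\end{equation}
Let $x_1=h_1(t+t_0)$ and $x_2=-h_2(t)$ be the displacements into the gap, and let $\partial_1=\partial_r$, $\partial_2=-\partial_r$. Define
\begin{equation}\label{ab}
\sa^{(n)}_{i;mm'}=\frac{\partial_i^n(\psi_{i,m}\,\varphi_{i,m'})}{n!\,(\lambda_i^{-1}+\psi_{\bar\imath,m'}\varphi_{i,m'})}\bigg|_{r=a_i},\qquad
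\sfb^{(n)}_{i;mm'}=\frac{\partial_i^n(\psi_{\bar\imath,m}\,\varphi_{i,m'})}{n!\,(\lambda_i^{-1}+\psi_{\bar\imath,m'}\varphi_{i,m'})}\bigg|_{r=a_i}.
\end{equation}
The bracket in the denominators equals $(\lambda_i^{-1}+uv)(1-R_1^0R_2^0)>0$. Let $\mathsf A_i^{(n)}$ and $\mathsf B_i^{(n)}$ be the matrices obtained by multiplying these entries by the Fourier coefficient $\int\bar e_m\,x_i^n\,e_{m'}\,dt$. They are banded, meaning that only finitely many of their diagonals are nonzero.

\begin{theorem}\label{thm2}
Define banded matrices by the recursion
\begin{equation}\label{rec}
X_i^{(n)}=\mathsf A_i^{(n)}-\sum_{k=1}^{n-1}X_i^{(k)}\,\mathsf B_i^{(n-k)},\qquad n\ge1 .
\end{equation}
Then, in both geometries and for all $0<\lambda_i\le\infty$,
\begin{equation}\label{all}
\T^{(n)}=\frac1{4\pi}\int_0^\infty\kappa\,d\kappa\,\frac{\partial}{\partial t_0}\sum_{1\le l\le n/2}\frac1l
\sum_{\substack{n_1+\dots+n_{2l}=n\\ n_k\ge1}}
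\Tr\Big[X_1^{(n_1)}X_2^{(n_2)}\cdots X_1^{(n_{2l-1})}X_2^{(n_{2l})}\Big].
\end{equation}
\end{theorem}

Every order is thus one integral and one mode sum of a finite expression. Only smooth functions are differentiated in Eq.~\eqref{ab}, so the averaging prescription of Ref.~\cite{gearsI} for derivatives on the surfaces is not needed.

\begin{proof}
On surface $i$ define $U_ie_m=u_m(r_i(t))e_m$ and $V_ie_m=v_m(r_i(t))e_m$. Their Taylor coefficients in $\eps$ are banded. A dagger will denote the adjoint of each coefficient.

We first show that, as power series in $\eps$,
\begin{equation}\label{GUV}
G_{ii}=U_iV_i^\dagger=V_iU_i^\dagger .
\end{equation}
The argument is a form of the extinction theorem \cite{Waterman}. Drop the index $i$. Let $\tilde U,\tilde V$ be defined like $U,V$, but with the conormal derivative $\partial_r-J^{-2}r_i'(t)\partial_t$ applied to the mode before it is restricted to the surface. Let $\sigma$ be a finite combination of the $e_m$, and consider the field it generates as a source on the surface. Let $f=G_{ii}\sigma$ be the value of this field on the surface, and $g$ its conormal derivative from below. Both are holomorphic in $\eps$ as distributions. For $f$ this was shown in Sec.~\ref{sec2}, and $g$ is defined weakly by the part of $Q_\eps$ with $r<a_i$.

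For $r<\min_tr_i(t)$ the field equals $\sum_mu_m(r)e_m(V^\dagger\sigma)_m$. Apply Green's identity between the surface and a curve $r=\text{const}$ below it, pairing the field with $v_m\bar e_m$ and with $u_m\bar e_m$. Do the same with the field replaced by a mode $u_{m'}e_{m'}$. This gives
\[
\mathsf W\binom fg=\binom{V^\dagger\sigma}{0},\qquad
\mathsf W\binom{U}{\tilde U}=\binom10,\qquad
\mathsf W=\begin{pmatrix}-\tilde V^\dagger&V^\dagger\\ \tilde U^\dagger&-U^\dagger\end{pmatrix}.
\]
So $\mathsf W$ annihilates $(f-UV^\dagger\sigma,\ g-\tilde UV^\dagger\sigma)$. Its Taylor coefficients are banded, and at $\eps=0$ it is diagonal in $m$, with $2\times2$ blocks of determinant $-1$. By induction on the order, $f=UV^\dagger\sigma$. Taking adjoints completes the proof of Eq.~\eqref{GUV}.

Next, rescale $u_m$ and $v_m$ by reciprocal constants so that they agree in the middle of the gap. This does not change the diagonal elements in Eq.~\eqref{all}. For small $|\eps|$, the functions $U_1e_m$ and $V_2e_m$ and their $t$ derivatives are then exponentially small in $|m|$.\footnote{For cylinders, use $|I_m(z)|\le I_m(|z|)$ and $|K_m(z)|\le K_m(\Re z)$, and the facts that $x^{-|m|}I_m(x)$ increases and $x^{|m|}K_m(x)$ decreases.} Therefore $G_{12}=U_1V_2^\dagger$, the matrices $R_1=U_1^\dagger T_1U_1$ and $R_2=V_2^\dagger T_2V_2$ are holomorphic in trace norm near $\eps=0$, and $\det(1-K)=\det(1-R_1R_2)$.

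For two families of radial functions, write
\[
[\varphi\psi]_{i;mm'}=\int\bar e_m\,\varphi_m(r_i(t))\,\psi_{m'}(r_i(t))\,e_{m'}\,dt .
\]
Equation~\eqref{GUV} and the identity $(\lambda^{-1}+UV^\dagger)^{-1}U=U(\lambda^{-1}+V^\dagger U)^{-1}$ give the power series
\begin{equation}\label{Ri}
R_i=[\varphi_i\varphi_i]_i\,\big(\lambda_i^{-1}+[\varphi_{\bar\imath}\varphi_i]_i\big)^{-1}.
\end{equation}
Put $X_i=(R_i-R_i^0)(1-R_{\bar\imath}^0R_i)^{-1}$. Substituting Eq.~\eqref{Ri}, we find
\[
X_i=\big([\psi_i\varphi_i]_i-\lambda_i^{-1}R_i^0\big)\big(\lambda_i^{-1}+[\psi_{\bar\imath}\varphi_i]_i\big)^{-1}
=\Big(\sum_{n\ge1}\eps^n\mathsf A_i^{(n)}\Big)\Big(1+\sum_{n\ge1}\eps^n\mathsf B_i^{(n)}\Big)^{-1}.
\]
The zeroth order of the first factor vanishes by Eq.~\eqref{R0}. So the Taylor coefficients of $X_i$ obey Eq.~\eqref{rec}. Finally,
\[
\begin{pmatrix}1&-R_1^0\\-R_2^0&1\end{pmatrix}\begin{pmatrix}1&R_1\\R_2&1\end{pmatrix}
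=\begin{pmatrix}1&X_1\\X_2&1\end{pmatrix}\begin{pmatrix}1-R_1^0R_2&0\\0&1-R_2^0R_1\end{pmatrix},
\]
and taking determinants gives
\[
\Xi=\Tr\ln(1-X_1X_2)+\ln\frac{\det(1-R_1^0R_2)\det(1-R_2^0R_1)}{\det(1-R_1^0R_2^0)} .
\]
The shift conjugates $R_1$ by a diagonal unitary matrix, so the last term does not depend on $t_0$. Expanding the first term gives the integrand of Eq.~\eqref{all}. It also shows that the coefficient of $\eps^n$ in $\Xi$ is a trigonometric polynomial in $t_0$ with wavenumbers at most $n\nu_{\max}$. By Bernstein's inequality, its $t_0$ derivative is bounded by $n\nu_{\max}$ times its maximum modulus. That maximum is integrable by Eq.~\eqref{BC} and Cauchy's estimate, so we may differentiate under the $\kappa$ integral.
\end{proof}

We can now complete the proof of Theorem~\ref{thm1}. Since $S\ge A$, the disc $|\eps|<\rho/S$ lies in $\Omega_\rho$. Part (a) and Cauchy's estimate give $|\E^{(n)}|\le C(S/\rho)^n$ for all $t_0$. Bernstein's inequality then gives $|\T^{(n)}|\le Cn\nu_{\max}(S/\rho)^n$. The series for $\E$ may therefore be differentiated term by term, which proves (b).

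For (c), note that $\delta\artanh w$ maps the unit disc onto the strip of half-width $\delta\pi/4$ about the real axis. Thus $\zeta=A\eps(w)$ maps the disc onto the lens bounded by the circular arcs through $\pm1$ and $\pm ik$, where $k=\tan(\delta\pi/4)=A/S\le1$. The lens is the set $\xi^2+\eta^2+|\eta|(1-k^2)/k<1$. In it $|\eta|<k$, and hence $\xi^2+\eta^2/k^2<1$. So $\eps(w)$ takes values in $\Omega_1$, and $\E(\eps(w))$ is holomorphic for $|w|<1$, with bounds uniform in $t_0$ on $|w|\le\rho$. Its $n$th coefficient is a combination of the $\E^{(j)}$ with $j\le n$, and $\eps(w_*)=1$. The inequalities of Cauchy and Bernstein now give Eq.~\eqref{rem2}. \qed

\section{Next-to-leading order. Cylinders and plates at any coupling}

Take $h_i(t)=h_i\sin\nu t$, where $\nu=k_0$ for plates. Then $x_i=h_i\cos(\nu t+\vartheta_i)$, with $\vartheta_1-\vartheta_2=\nu t_0-\pi$. From now on an integer label $j$ stands for the mode $m+j\nu$. Each factor $x_i$ changes the label by $\pm1$, so
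\[
X^{(n)}_{i;jl}=(h_i/2)^n\,e^{i(j-l)\vartheta_i}\,Y^{(n)}_{i;jl}
\]
with real $Y$, and odd orders of the torque vanish. Suppressing $i$, Eq.~\eqref{rec} gives
\begin{align}
Y^{(1)}_{jl}&=\sa^{(1)}_{jl}\quad(|j-l|=1),\qquad
Y^{(2)}_{\pm1,\mp1}=\sa^{(2)}_{\pm1,\mp1}-\sa^{(1)}_{\pm1,0}\,\sfb^{(1)}_{0,\mp1},\nonumber\\
Y^{(3)}_{10}&=3\sa^{(3)}_{10}-2\sa^{(2)}_{11}\sfb^{(1)}_{10}-\sa^{(2)}_{1,-1}\sfb^{(1)}_{-1,0}
-2\sa^{(1)}_{10}\sfb^{(2)}_{00}-\sa^{(1)}_{12}\sfb^{(2)}_{20}\label{Y}\\
&\quad+\sa^{(1)}_{12}\sfb^{(1)}_{21}\sfb^{(1)}_{10}
+\sa^{(1)}_{10}\sfb^{(1)}_{01}\sfb^{(1)}_{10}
+\sa^{(1)}_{10}\sfb^{(1)}_{0,-1}\sfb^{(1)}_{-1,0}.\nonumber
\end{align}
At fourth order the sum in Eq.~\eqref{all} is
\[
\Tr\Big[X_1^{(3)}X_2^{(1)}+X_1^{(1)}X_2^{(3)}+X_1^{(2)}X_2^{(2)}+\tfrac12\big(X_1^{(1)}X_2^{(1)}\big)^2\Big].
\]
The first two terms carry the phases $e^{\pm i(\vartheta_1-\vartheta_2)}$. The shift-dependent parts of the last two carry $e^{\pm2i(\vartheta_1-\vartheta_2)}$. Opposite phases have equal coefficients, because $\Xi$ and the $Y$ are real. Treating second order in the same way, we obtain
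\begin{align}
\T^{(2)}&=\nu\sin(\nu t_0)\frac{h_1h_2}{8\pi}\int_0^\infty\kappa\,d\kappa\sum_mY^{(1)}_{1;10}Y^{(1)}_{2;01},\label{T2}\\
\T^{(4)}&=\nu\sin(\nu t_0)\frac{h_1h_2}{32\pi}\int_0^\infty\kappa\,d\kappa\sum_m
\Big\{h_1^2\,Y^{(3)}_{1;10}Y^{(1)}_{2;01}+h_2^2\,Y^{(3)}_{2;10}Y^{(1)}_{1;01}\nonumber\\
&\qquad-2h_1h_2\cos(\nu t_0)\Big[\big(Y^{(1)}_{1;10}Y^{(1)}_{2;01}\big)^2+2Y^{(2)}_{1;1,-1}Y^{(2)}_{2;-1,1}\Big]\Big\}.\label{T4}
\end{align}
Equations~\eqref{ab}, \eqref{Y} and \eqref{T4} give the next-to-leading order for any $\lambda_1,\lambda_2$ in both geometries.

\begin{enumerate}
\item[(i)] \emph{Dirichlet limit.} Put $s_m=[u_m(a_2)v_m(a_1)-u_m(a_1)v_m(a_2)]^{-1}$, and
\[
c_{1,m}=\frac{\partial\ln s_m}{\partial a_1},\qquad c_{2,m}=-\frac{\partial\ln s_m}{\partial a_2},\qquad
P_{i,m}=P_m(a_i),\qquad k_i=\frac{\nu}{J(a_i)} .
\]
For cylinders,
\[
s_m^{-1}=\sqrt{a_1a_2}\,\big[I_m(\kappa a_2)K_m(\kappa a_1)-I_m(\kappa a_1)K_m(\kappa a_2)\big].
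\]
When $\lambda_i=\infty$, Eq.~\eqref{Ri} gives $X_i^\dagger=\Psi_{\bar\imath}^{-1}\Psi_i$, where $\Psi_ke_m=\psi_{k,m}(r_i(t))e_m$. We may normalize $\psi_k$ to $1$ on $\Gamma_{\bar k}$, since this only conjugates $X_1X_2$ by a diagonal matrix. Taylor expansion about $a_i$, with $x=\eps x_i$, gives $\Psi_i=(x+\frac16x^3P+\cdots)s$ and $\Psi_{\bar\imath}=1-xc+\frac12x^2P+\cdots$. Here $s$, $c$ and $P$ are diagonal matrices. Therefore
\begin{equation}\label{XD}
X_i^\dagger=\Big(x+xcx+xcxcx+\tfrac16x^3P-\tfrac12x^2Px+O(x^4)\Big)s .
\end{equation}
There are three walks of three steps from label $0$ to label $1$. The terms containing $P$ add up on them to $\frac12P_0-P_1-\frac12P_{-1}$. This equals $-\frac12(P_0+P_1)-k_i^2$, because $P_{-1}-2P_0+P_1=2k_i^2$. Equation~\eqref{T4} becomes
\begin{align}
\T^{(4)}_D&=\nu\sin(\nu t_0)\frac{h_1h_2}{32\pi}\int_0^\infty\kappa\,d\kappa\sum_m\Big\{\nonumber\\
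&\quad s_0s_1\sum_{i=1}^2h_i^2\Big[c_{i,-1}c_{i,0}+c_{i,0}c_{i,1}+c_{i,1}c_{i,2}-\tfrac12(P_{i,0}+P_{i,1})-k_i^2\Big]\nonumber\\
&\quad-2h_1h_2\cos(\nu t_0)\Big[s_0^2s_1^2+2c_{1,0}c_{2,0}\,s_{-1}s_1\Big]\Big\}.\label{T4D}
\end{align}
For cylinders this is the correction left open in Ref.~\cite{gearsII}. The summand in Eq.~\eqref{T2} becomes $s_0s_1$, which is the leading order found there.

For plates, $s_m=\kappa_m/\sinh\kappa_ma$ and $c_{i,m}=\kappa_m\coth\kappa_ma$. The substitution $m\to-m-\nu$ lets us replace the first square bracket by $2c_{-1}c_0+c_0c_1-\frac12(P_0+P_{-1})$. Equation~\eqref{T4D} then agrees term by term with the Dirichlet force of Ref.~\cite{source}.

\item[(ii)] \emph{Weak coupling limit.} Keep the part of the integrand proportional to $\lambda_1\lambda_2$. Then $\psi_i$ is replaced by $\varphi_i$, and all terms containing $\sfb$ drop out. What remains are derivatives of
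\[
W_\nu=\int_0^\infty\kappa\,d\kappa\sum_m(u_mu_{m+\nu})(a_1)\,(v_mv_{m+\nu})(a_2).
\]
This is a Fourier coefficient of the squared Green's function. From $\int_0^\infty\kappa K_0(\kappa x)^2d\kappa=1/2x^2$ and the Poisson kernel we find
\[
W_\nu=\frac{a_1a_2}{2(a_2^2-a_1^2)}\Big(\frac{a_1}{a_2}\Big)^{\nu}\quad\text{(cylinders)},\qquad
W_\nu=\frac{e^{-\nu a}}{8\pi a}\quad\text{(plates)}.
\]
With $\partial_1=\partial/\partial a_1$ and $\partial_2=-\partial/\partial a_2$, Eq.~\eqref{T4} reduces to
\begin{align}
\T^{(4)}_W=\nu\sin(\nu t_0)\frac{\lambda_1\lambda_2h_1h_2}{64\pi}\,\partial_1\partial_2
\Big[&(h_1^2\partial_1^2+h_2^2\partial_2^2)W_\nu\nonumber\\
&-2h_1h_2\cos(\nu t_0)\,\partial_1\partial_2W_{2\nu}\Big].
\end{align}
For plates, the identity $\partial_a^4(e^{-\nu a}/a)=24a^{-5}e^{-\nu a}\sum_{n=0}^4(\nu a)^n/n!$ turns this into the weak coupling force of Ref.~\cite{source}.
\end{enumerate}

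\section{Third harmonic. Gears with unequal numbers of teeth}

Equation~\eqref{XD} also determines two effects that are absent from Eqs.~\eqref{T2} and \eqref{T4}. We give them for Dirichlet surfaces.

The harmonic $\sin3\nu t_0$ first appears at sixth order. It comes from walks in which three factors $x_1$ move the label one way and three factors $x_2$ move it back. Between labels $0$ and $3$, the cubic terms in the bracket of Eq.~\eqref{XD} have the element
\[
C_i=c_{i,1}c_{i,2}-\tfrac16(P_{i,1}+P_{i,2})+\tfrac13k_i^2 ,
\]
apart from the factor $(h_i/2)^3$ and the phase. The terms $l=1,2,3$ of Eq.~\eqref{all} give, in this order, the three terms of
\begin{align}
\T^{(6)}_D\Big|_{3\nu}=3\nu\sin(3\nu t_0)\frac{h_1^3h_2^3}{128\pi}\int_0^\infty\kappa\,d\kappa\sum_m
\Big[&C_1C_2\,s_0s_3+c_{1,0}c_{2,0}\,s_{-1}s_0s_1(s_{-1}+s_1)\nonumber\\
&+\tfrac13s_0^3s_1^3\Big].
\end{align}
As a check, set $\nu=0$ in the bracket. The relations $\partial_is=c_is$, $\partial_ic_i=c_i^2-P_i$ and $\partial_{\bar\imath}c_i=s^2$ show that it equals $\partial_1^3\partial_2^3\ln s/(3!)^2$. This is the value required by a uniform displacement of two smooth surfaces.

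Now let the second surface have twice as many teeth, $h_2(t)=h_2\sin2\nu t$. Then $\T^{(2)}=0$. At third order only $\Tr X_1^{(2)}X_2^{(1)}$ contributes, with the phases $e^{\pm i(2\nu t_0-3\pi/2)}$, and
\begin{equation}
\T^{(3)}_D=-\nu\cos(2\nu t_0)\,\frac{h_1^2h_2}{8\pi}\int_0^\infty\kappa\,d\kappa\sum_mc_{1,0}\,s_{-1}s_1 .
\end{equation}

\section{Conclusions}

Equations~\eqref{rec} and \eqref{all} give the lateral force and the torque at every order and every coupling. By Theorem~\ref{thm1}, these coefficients yield the exact force, with geometrically decreasing error, for all sinusoidal plates of commensurate periods that can slide past each other. The same holds for all sinusoidal gears that can turn freely and have $h_i<a_i/3$. For plates of equal amplitude and wavenumber with $k_0a\le2$, no re-expansion is needed, and the Taylor series converges up to the amplitude at which the crests touch.

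We have not evaluated the constants in Eqs.~\eqref{rem} and \eqref{rem2}, and we do not know whether the imaginary semiaxis $1/S$ is optimal. The proofs cover scalar $\delta$-function potentials, and hence the Dirichlet polarization of perfect conductors. They do not cover the Neumann polarization or dielectric media.

\end{document}
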